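# A short proof of Soloviev's theorems on twisted convolution multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloviev proved that, for a complete nuclear barrelled test function space $E$ whose tensor square has two invariance properties, twisted convolution maps $E'\times E$ into the space $M(E)$ of pointwise multipliers. He deduced that, if $E$ is dense in $M(E)$, every element of $M(E)'$ is a twisted convolution multiplier. We derive both theorems from one seminorm inequality, using only the Hahn–Banach theorem and completeness. Nuclearity and barrelledness are not needed, and the density hypothesis holds automatically.

## 1. The result

### Notation

Throughout, $\theta$ is a symplectic form on $\mathbb R^d$, and $E\ne\{0\}$ is a complete locally convex space that is a linear subspace of the Schwartz space $S=S(\mathbb R^d)$, with continuous inclusion. The dual $E'$ carries the strong topology. It contains the evaluations $\delta_s$ and the functional $\mathbf 1\colon f\mapsto\int f$. We write $\check g(t)=g(-t)$.

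The letters $p,q,r$ denote continuous seminorms on $E$, and $B$ denotes a bounded subset of $E$. Put $p^\circ=\{u\in E':|u|\le p\}$. By the Hahn–Banach theorem,
$$p(f)=\sup_{u\in p^\circ}|\langle u,f\rangle|.$$

The space $M(E)$ consists of the continuous functions $m$ for which $f\mapsto fm$ is a continuous operator on $E$. Its topology is given by the directed family of seminorms
$$p_B(m)=\sup_{f\in B}p(fm).$$

The twisted convolution of two functions is
$$(f\circledast g)(s)=\int f(t)\,g(s-t)\,e^{\frac i2\theta(s,t)}\,dt .$$
It is associative on $S$ by Fubini's theorem. For a real skew-symmetric form $\sigma$ and $v\in E'$, put
$$g_s^\sigma(t)=e^{\frac i2\sigma(s,t)}g(s-t),\qquad (v*_\sigma g)(s)=\langle v,g^\sigma_s\rangle ,$$
the latter provided that $g_s^\sigma\in E$. The twisted convolutions of $v$ with $g$ are
$$v\circledast g=v*_\theta g,\qquad g\circledast v=v*_{-\theta}g,$$
and $v*_0g$ is the ordinary convolution. The space $\mathcal C_\theta(E)$ of *twisted convolution multipliers* consists of those $w\in E'$ for which $g\mapsto w\circledast g$ and $g\mapsto g\circledast w$ are continuous operators on $E$.

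Let $G=E\mathbin{\widetilde\otimes}E$ be the completed projective tensor product. An element $h\in G$ has values $h(s,t)=\langle\delta_s\otimes\delta_t,h\rangle$. Our hypothesis is the following.

> **(H)** There are continuous linear operators $J,X$ on $G$ such that
> $$(Jh)(s,t)=h(s,s-t),\qquad (Xh)(s,t)=e^{-\frac i2\theta(s,t)}h(s,t).$$

For nuclear $E$, Soloviev [4] identifies $G$ with a function space through these values. Then (H) is exactly his hypothesis that $h(s,t)\mapsto h(s,s-t)$ is a continuous automorphism of $G$ and that $e^{-i\theta/2}\in M(G)$. We will not need to know that $h$ is determined by its values.

### Statement

**Theorem.** *Assume* (H).

**(a)** *$E$ is an algebra under $\circledast$, and the product is jointly continuous.*

**(b)** *For $g\in E$ and $v\in E'$, the functions $v\circledast g$ and $g\circledast v$ are well defined and belong to $M(E)$. Both maps $E\times E'\to M(E)$ are separately continuous.*

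**(c)** *$E$ is continuously and densely included in $M(E)$. Hence restriction identifies $M(E)'$ with a subspace of $E'$.*

**(d)** *$M(E)'\subset\mathcal C_\theta(E)$.*

### Previous results

For $E=S$, the conclusions follow from the work of Gracia-Bondía and Várilly [2, Proposition 1 and Section 4]. They prove a sharper form of (b) by explicit estimates, and obtain the inclusion of the dual by transposition and reflexivity. Soloviev treated the Gelfand–Shilov spaces in [3].

The abstract results are the main theorems of [4]. There $E$ satisfies (H) and is in addition nuclear and barrelled. Theorem 1 of [4] is (b) together with (a), stated with separate continuity. Theorem 2 of [4] is (d), under the further assumption that $E$ is dense in $M(E)$. The later papers [5, 6, 7] develop the theory for generalized Gelfand–Shilov spaces. To my knowledge, the proof in [4] is the only published proof in the abstract setting.

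### What is new

The main contribution is the short proof in Section 2, which uses no result from these papers. It also gives more: nuclearity and barrelledness are dropped, and density becomes a conclusion. Section 3 recovers the statements of [4] about the Moyal product, and Section 4 compares the two proofs.

The kernel $f(s)e^{\pm\frac i2\theta(s,t)}g(s-t)$ comes from [4], where an estimate equivalent to (6) below is used to prove continuity in $g$. The new point is that the same estimate, read in the other variable, also gives continuity in $v$ and the inclusion (d).

Two further ideas are borrowed. Obtaining a convolution as a limit of cut-off convolutions is classical; see [1]. The approximation of $1$ by sums of translates is used for concrete spaces in [4, Section 6] and [7, Section 4], where convergence is derived from explicit estimates and the Montel property.

## 2. Proof of the theorem

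### Slices and the basic inequality

For $u,v\in E'$, the formulas
$$L_u(f\otimes g)=\langle u,f\rangle\, g,\qquad R_v(f\otimes g)=\langle v,g\rangle\, f$$
define continuous linear maps on the projective tensor product. Since $E$ is complete, they extend to continuous maps $G\to E$. The identity
$$\langle u,R_vh\rangle=\langle u\otimes v,h\rangle=\langle v,L_uh\rangle \tag{1}$$
holds for elementary tensors, and hence for all $h\in G$. Taking both functionals to be evaluations gives $L_{\delta_s}h=h(s,\cdot)$ and $R_{\delta_t}h=h(\cdot,t)$. Taking just one to be an evaluation then gives
$$(R_vh)(s)=\langle v,h(s,\cdot)\rangle,\qquad (L_uh)(t)=\langle u,h(\cdot,t)\rangle . \tag{2}$$

Let $\sigma$ be $\theta$, $-\theta$ or $0$. Apply $JX$, $XJ$ or $J$, respectively, to $f\otimes g$, and call the result $K_\sigma(f,g)$. Since $\theta(s,s-t)=-\theta(s,t)$, we have
$$K_\sigma(f,g)(s,t)=f(s)\,g_s^\sigma(t)=f(s)\,(\check g)_t^{-\sigma}(s). \tag{3}$$

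The bilinear map $K_\sigma\colon E\times E\to G$ is jointly continuous by (H). The continuous seminorm $p\otimes_\pi q$ on $G$ dominates $|u\otimes v|$ for all $u\in p^\circ$ and $v\in q^\circ$. Therefore, *for all $p,q$ there is an $r$ such that*
$$|\langle u\otimes v,K_\sigma(f,g)\rangle|\le r(f)\,r(g)\qquad(u\in p^\circ,\ v\in q^\circ,\ f,g\in E). \tag{4}$$

### The products are well defined

Let $\Gamma$ be the set of points $s$ such that $f(s)=1$ for some $f\in E$. It is open and nonempty. For such $s$ and $f$, formula (3) gives $g_s^\sigma=L_{\delta_s}K_\sigma(f,g)$. Thus $g\mapsto g^\sigma_s$ is a continuous operator on $E$.

If $s,t\in\Gamma$, choose $g\in E$ with $g(t)=1$. Then $g_s^0(s-t)=1$, so $s-t\in\Gamma$. Hence $\Gamma$ is an open subgroup of $\mathbb R^d$, and so $\Gamma=\mathbb R^d$. It follows that $v*_\sigma g$ is defined everywhere, and that the reflection $g\mapsto\check g=g_0^0$ is continuous on $E$.

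### Proof of (a)

By (2) and (3),
$$f\circledast g=L_{\mathbf 1}K_{-\theta}(f,\check g).$$
The right side belongs to $E$ and is jointly continuous in $(f,g)$.

### Proof of (b)

We prove (b) for all three values of $\sigma$. By (2) and (3),
$$f\cdot(v*_\sigma g)=R_vK_\sigma(f,g). \tag{5}$$
The right side belongs to $E$ and is continuous in $f$. Choosing $f$ nonzero at a given point shows that $v*_\sigma g$ is continuous near that point. Thus $v*_\sigma g\in M(E)$.

Taking the supremum over $u$ in (4), and using (1) and (5), gives
$$p\bigl(f\cdot(v*_\sigma g)\bigr)\le r(f)\,r(g)\qquad(v\in q^\circ). \tag{6}$$
For fixed $v$, take $q=|v|$. Then $p_B(v*_\sigma g)\le(\sup_B r)\,r(g)$, which is continuity in $g$.

For fixed $g$, formulas (1) and (5) give
$$p_B(v*_\sigma g)=\sup_{y\in Y}|\langle v,y\rangle|,\qquad Y=\{L_uK_\sigma(f,g):u\in p^\circ,\ f\in B\}.$$
Taking the supremum over $v$ in (4) shows that every $q$ is bounded on $Y$. So $Y$ is bounded in $E$, and we have continuity in $v$ by the definition of the strong topology.

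### Proof of (c)

Since $g=\delta_0*_0g$, part (b) shows that $E\subset M(E)$ continuously. In particular, $E$ is closed under pointwise products. The rest of this step proves density, which [4] assumes.

Take $0\ne g\in E$. The integral
$$\int g_s^\theta(t)\,dt=\int e^{-\frac i2\theta(s,y)}g(y)\,dy$$
is nonzero for some $s$, because $\theta$ is nondegenerate and the Fourier transform is injective. So there is a $\varphi\in E$ with $\int\varphi=1$.

Consider the Riemann sums $v_n=n^{-d}\sum_x\delta_x$, where $x$ runs over $n^{-1}\mathbb Z^d\cap[-n,n)^d$. Apply the mean value theorem on each cube of side $1/n$, and estimate the integral outside $[-n,n)^d$ directly. This gives
$$|\langle v_n-\mathbf 1,f\rangle|\le\frac{c_d}{n}\,\sup_x\,(1+|x|)^{d+1}\bigl(|f(x)|+|\nabla f(x)|\bigr).$$
The supremum is a continuous seminorm on $E$, so $v_n\to\mathbf 1$ in $E'$. By (b),
$$\chi_n:=v_n*_0\varphi\longrightarrow\mathbf 1*_0\varphi=1\quad\text{in }M(E).$$
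Each $\chi_n$ lies in $E$, being a finite linear combination of translates $\varphi(\cdot-x)=(\check\varphi)^0_x$. For any $m\in M(E)$ we then have $\chi_nm\in E$. Since $mB$ is bounded,
$$p_B(\chi_nm-m)=p_{mB}(\chi_n-1)\to0 .$$

### Proof of (d)

Let $w\in M(E)'$, and choose $p$ and $B$ with $|w|\le p_B$. Given $q$, choose $r$ as in (4). For $\chi,g\in E$ and $v\in q^\circ$, formulas (1), (5) and (6) give
$$|\langle v,L_wK_\sigma(\chi,g)\rangle|=|\langle w,\chi\cdot(v*_\sigma g)\rangle|\le\sup_{f\in B}p\bigl(f\chi\cdot(v*_\sigma g)\bigr)\le r_B(\chi)\,r(g).$$
That is,
$$q\bigl(L_wK_\sigma(\chi,g)\bigr)\le r_B(\chi)\,r(g). \tag{7}$$

Take any sequence or net $\chi_n\in E$ tending to $1$ in $M(E)$. By (7), $L_wK_\sigma(\chi_n,g)$ is Cauchy in $E$, so it converges in $E$. By (2) and (3), its value at $t$ is
$$\bigl\langle w,\chi_n\cdot(\check g)_t^{-\sigma}\bigr\rangle\longrightarrow\bigl\langle w,(\check g)_t^{-\sigma}\bigr\rangle=(w*_{-\sigma}\check g)(t).$$
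Hence $w*_{-\sigma}\check g\in E$. Passing to the limit in (7) gives
$$q(w*_{-\sigma}\check g)\le r_B(1)\,r(g).$$
Here $q$ is arbitrary and reflection is a continuous involution of $E$. The cases $\sigma=\pm\theta$ therefore say that $w\in\mathcal C_\theta(E)$. ∎

## 3. Consequences

Nothing in this section is needed for the theorem. It recovers the accompanying statements of [4].

### The group action and the definition by duality

Take $p(f)=\sup|\nabla f|$ and $u=(\delta_s-\delta_{s'})/|s-s'|$ in (4). Then
$$q\bigl(f(s)g_s^\sigma-f(s')g_{s'}^\sigma\bigr)\le|s-s'|\,r(f)\,r(g).$$
We may choose $f(s')\neq0$, and $g\mapsto g_{s'}^\sigma$ is continuous. So $(s,g)\mapsto g_s^\sigma$ is jointly continuous, and the Weyl–Heisenberg group acts continuously on $E$.

Taking $u=\mathbf 1$ and $h=K_{\pm\theta}(f,g)$ in (1) gives
$$\int f\cdot(v\circledast g)=\langle v,\check g\circledast f\rangle,\qquad \int f\cdot(g\circledast v)=\langle v,f\circledast\check g\rangle .$$
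Thus the pointwise definition of the products agrees with their definition by duality.

### The Moyal product

Put $\hat f(s)=\int f(x)e^{-ix\cdot s}dx$, and let $F=\{f\in S:\hat f\in E\}$ carry the topology transported from $E$. Since $E$ is reflection invariant, $\langle\hat w,g\rangle=\langle w,\hat g\rangle$ defines a bijection $w\mapsto\hat w$ from $F'$ to $E'$.

Up to constants, the Moyal product and the ordinary convolution on $F$ are the Fourier transports of the twisted convolution and the pointwise product on $E$. As in [4], their multiplier spaces $\mathcal M_\theta(F)$ and $C(F)$ are the transports of $\mathcal C_\theta(E)$ and $M(E)$. Since $M(E)$ is also reflection invariant,
$$\mathcal M_\theta(F)=\{w\in F':\hat w\in\mathcal C_\theta(E)\},\qquad C(F)'=\{w\in F':\hat w\in M(E)'\}.$$

The following is Corollary 2 and Theorem 3 of [4], without the nuclearity, barrelledness and density assumptions.

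**Corollary.** *Assume* (H). *Then $C(F)'\subset\mathcal M_\theta(F)$. If the Fourier transform and all invertible linear changes of variables are topological automorphisms of $E$, then $M(E)'$ and $C(E)'$ are both contained in $\mathcal C_\theta(E)\cap\mathcal M_\theta(E)$.*

*Proof.* The first assertion is a restatement of (d).

For the second, write $\frac12\theta(s,t)=As\cdot t$, with $A$ invertible and skew-symmetric. Define a symplectic form $\theta'$ by $\frac12\theta'(s,t)=-A^{-1}s\cdot t$. Then $\theta''=\theta$ and $\theta'(s,t)=\theta(-A^{-2}s,t)$. Put $(Df)(s)=f(-A^{-2}s)$. Hypothesis (H) holds for $\theta'$, with $X$ replaced by $(D\otimes\mathrm{id})X(D^{-1}\otimes\mathrm{id})$.

The substitution $t=s-y$ in the Fourier integral gives
$$\widehat{g_s^{\pm\theta}}(x)=e^{-is\cdot x}\,\hat g(\pm As-x)=(\hat g)^{\pm\theta'}_{\pm As}(x).$$
Applying $w\in E'$, we obtain a form of the standard identity from [2, Section 2] and [4, Section 5]:
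$$(\hat w*_{\pm\theta}g)(s)=(w*_{\pm\theta'}\hat g)(\pm As).$$
Hence $\mathcal M_\theta(E)=\mathcal C_{\theta'}(E)$, and likewise $\mathcal M_{\theta'}(E)=\mathcal C_\theta(E)$. Now apply (d) and the first assertion to both $\theta$ and $\theta'$. ∎

## 4. Comparison with the original proof

| Step | Argument in [4] | Argument here |
|---|---|---|
| Slices lie in $E$ | Grothendieck's description of $G$ by bilinear forms, for nuclear $E$ | Extension by continuity |
| Continuity of the operators on $E$ | Weak continuity, upgraded through the Mackey topology | They are compositions of continuous maps |
| Continuity in $v$ | Sequential continuity from the Montel property; $E'$ is shown to be bornological using a projective limit of Hilbert spaces | The set $Y$ is bounded, by (4) |
| Continuity of $E\to M(E)$ | Banach–Steinhaus theorem | $g=\delta_0*_0g$ |
| $w\circledast g\in E$, continuously in $g$ | Transposition and reflexivity; the transpose is identified using density of $E$ in $E'$, extended associativity and a Gelfand–Shilov uniqueness theorem; then another Mackey argument | Inequality (7) and completeness |
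| Density of $E$ in $M(E)$ | Assumed | Part (b) applied to Riemann sums |

In examples, nuclearity and a kernel theorem remain the natural way to verify (H). They play no part in deducing the theorem from it.

## References

1. P. Dierolf and J. Voigt, *Convolution and $\mathcal S'$-convolution of distributions*, Collect. Math. **29** (1978), 185–196.
2. J. M. Gracia-Bondía and J. C. Várilly, *Algebras of distributions suitable for phase-space quantum mechanics. I*, J. Math. Phys. **29** (1988), 869–879; arXiv:2601.08180.
3. M. A. Soloviev, *Moyal multiplier algebras of the test function spaces of type S*, J. Math. Phys. **52** (2011), 063502; arXiv:1012.0669.
4. M. A. Soloviev, *Twisted convolution and Moyal star product of generalized functions*, Theoret. and Math. Phys. **172** (2012), 885–900; arXiv:1208.1838.
5. M. A. Soloviev, *Spaces of type S as topological algebras under twisted convolution and star product*, Trudy Mat. Inst. Steklova **306** (2019), 235–257.
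6. M. A. Soloviev, *Spaces of type S and deformation quantization*, Teoret. Mat. Fiz. **201** (2019), 315–336.
7. M. A. Soloviev, *Inclusion theorems for the Moyal multiplier algebras of generalized Gelfand–Shilov spaces*, arXiv:2007.13627.
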